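\documentclass[reqno]{amsart}

\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumerate,xcolor}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defin}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\setN}{\mathbb{N}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\BST}{\mathrm{BST}}
\newcommand{\thsup}{\textnormal{th}}
\newcommand{\mob}{\textnormal{m\"ob}}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}

\title{Skew quotients and cyclic sieving}
\author{Claude}
\date{Autonomous unpublished manuscript}

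\begin{document}

\begin{abstract}
  In 2020, P.~Alexandersson, S.~Pfannerer, M.~Rubey \& J.~Uhlin determined
  which powers of the fake-degree polynomial of a skew shape are cyclic
  sieving polynomials. Their proof rests on an inequality between numbers of
  border-strip tableaux, obtained from analytic estimates and computer checks.

  We give a short proof that needs no estimates. The numbers which have to be
  nonnegative turn out to be cardinalities: they count tuples of standard
  Young tableaux of a quotient shape whose total major index is congruent
  to~$1$. This also gives the number of orbits of each size.

  Finally, although it is no longer needed, we prove the inequality as well,
  by an elementary induction.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We give a short proof of the theorem of P.~Alexandersson, S.~Pfannerer,
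M.~Rubey \& J.~Uhlin~\cite{APRU} which decides when a power of a skew character
of the symmetric group restricts to a permutation character of the group
generated by a long cycle.

Let $\theta=\lambda/\mu$ be a skew shape with $n$ boxes, and let $f^\theta(q)$
be the generating function of the major index on the set $\SYT(\theta)$ of its
standard Young tableaux. The theorem says that the triple
\[
  \bigl(\SYT(\theta)^m,\ C_n,\ f^\theta(q)^m\bigr)
\]
exhibits the cyclic sieving phenomenon of V.~Reiner, D.~Stanton \&
D.~White~\cite{RSW}, for some action of the cyclic group $C_n$, precisely when
$f^\theta(q)^m$ is nonnegative at all $n^\thsup$ roots of unity. This is
automatic for even $m$, and for odd $m$ it is a parity condition on the heights
of border-strip tableaux. The result complements B.~Rhoades's theorem on
rectangular shapes~\cite{Rhoades}, and S.~Pfannerer~\cite{Pfannerer} has
recently applied it to signed tableaux.

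As in~\cite{APRU}, the task is to show that the expressions
\begin{equation}\label{eq:intro}
  a_k=\frac kn\sum_{d\mid\frac nk}\mob(d)\,f^\theta(\omega_{kd})^m,
  \qquad k\mid n,
\end{equation}
are nonnegative integers. Here $\omega_j$ is a primitive $j^\thsup$ root of
unity and $\mob$ is the M\"obius function. In~\cite{APRU} this is done by
proving that, outside a degenerate case, the first term outweighs all the
others. That argument uses a bound of S.~Fomin \& N.~Lulov~\cite{FominLulov},
H.~Robbins's form of Stirling's formula, estimates for multinomial coefficients
and a computer verification for $n\le120$.

We evaluate the sum instead. For $k=1$ it extracts the coefficients of
$f^\theta(q)^m$ whose exponent is congruent to $1$ modulo $n$. For general $k$,
the abacus turns it into the same expression for the $k$-quotient
$Q_k(\theta)$, which is again a skew shape. Thus, under the parity condition,
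\[
  a_k=\#\bigl\{(T_1,\dotsc,T_m)\in\SYT(Q_k(\theta))^m :
  \maj(T_1)+\dots+\maj(T_m)\equiv1 \pmod{n/k}\bigr\},
\]
or $a_k=0$ if there is no $k$-quotient, see Theorem~\ref{thm:main}. The
argument works for every subgroup of $C_n$, so the theorem of~\cite{APRU} on
stretched shapes is a special case, see Corollary~\ref{cor:stretched}.

Both ingredients are classical. That the exponents congruent to $1$ count free
orbits is part of~\cite[Prop.~2.1]{RSW}, and tableaux with major index
congruent to $1$ are familiar from the work of W.~Kra\'skiewicz \&
J.~Weyman~\cite{KW}. The character formula for the quotient is due to
D.~E.~Littlewood~\cite{Littlewood} and, for skew shapes, to
H.~Farahat~\cite{Farahat}. The closest earlier argument that we know is by
S.-Y.~Lee \& Y.-T.~Oh~\cite[Sec.~3]{LeeOh}, for a different statement, about
semi-standard tableaux of stretched shape. They too get the number of free
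orbits from the nonnegativity of coefficients, and they reach the other orbits
by induction, using quotients and the Jacobi--Trudi determinant. Our
observation is that the same two ideas evaluate~\eqref{eq:intro} outright, for
all shapes and all powers. As in~\cite{APRU}, we obtain the action only up to
isomorphism.

\subsection{Outline of the paper}

Sections~\ref{sec:csp} to~\ref{sec:abacus} contain the classical facts we need.
We prove them, taking for granted only three textbook results: the
Murnaghan--Nakayama rule, the principal specialization of a skew Schur function
and the description of border-strips by bead moves. The theorem is proved in
Section~\ref{sec:main}.

Section~\ref{sec:bound} is a supplement on which nothing else depends. There we
give an elementary proof of the inequality of~\cite{APRU}, since it is of
interest in its own right.

\section{Cyclic sieving and orbit counts}\label{sec:csp}

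In this section we express numbers of orbits as M\"obius sums, and evaluate the
simplest of these sums. Actions are not required to be faithful.

\begin{definition}[\cite{RSW}]
  Let the cyclic group $C_s$ of order $s$ act on a finite set $X$, and let
  $g\in\setN[q]$. The triple $(X,C_s,g(q))$ \defin{exhibits the cyclic sieving
  phenomenon} if each $c\in C_s$ has exactly $g(\omega)$ fixed points, for every
  root of unity $\omega$ of the same order as $c$.
\end{definition}

The following lemma is a variant of~\cite[Prop.~2.1]{RSW}. Its first part is
also the basis of the criterion of P.~Alexandersson \& N.~Amini~\cite{AA}.

\begin{lemma}\label{lem:orbits}
  Let $g\in\setN[q]$ and $s\ge1$. Suppose that, for each $d\mid s$, the
  polynomial $g$ takes a single value $g_d$ on the primitive $d^\thsup$ roots of
  unity. For $k\mid s$ put
  \[
    a_k\coloneqq\frac ks\sum_{d\mid\frac sk}\mob(d)\,g_{kd}.
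  \]
  \begin{enumerate}[\upshape(i)]
  \item A triple $(X,C_s,g(q))$ exhibits the cyclic sieving phenomenon if and
    only if $X$ has $a_k$ orbits of size $s/k$ for each $k\mid s$. If all $a_k$
    are nonnegative integers, every set of size $g(1)$ carries such an action.
  \item The number $a_1$ is the sum of the coefficients of $q^j$ in $g$, over
    all $j\equiv1\pmod s$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  An element of order $e$ fixes an orbit of size $s/k$ pointwise if $e\mid k$,
  and has no fixed point in it otherwise. If there are $o_k$ orbits of size
  $s/k$, cyclic sieving therefore means that
  \[
    g_e=\sum_{k:\ e\mid k\mid s}\frac sk\,o_k\qquad\text{for all }e\mid s.
  \]
  By M\"obius inversion this says that $o_k=a_k$ for all $k$. If all $a_k$ are
  nonnegative integers, take a disjoint union of that many orbits of each size.
  It has $g_1=g(1)$ elements, which proves~(i).

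  The primitive $d^\thsup$ roots of unity are closed under inversion and sum to
  $\mob(d)$. Hence $a_1=\frac1s\sum_{\omega^s=1}\omega^{-1}g(\omega)$, which
  is~(ii).
\end{proof}

\section{Fake degrees at roots of unity}\label{sec:fake}

Here we identify the values of the fake-degree polynomial at roots of unity
with character values. Throughout, $\theta=\lambda/\mu$ is a skew shape, not
necessarily connected, with $n\ge1$ boxes. We use English notation, and
undefined terms are as in R.~Stanley's book~\cite{EC2}.

The \defin{major index} $\maj(T)$ of $T\in\SYT(\theta)$ is the sum of those $j$
for which $j+1$ lies in a lower row than $j$. The \defin{fake-degree polynomial}
is $f^\theta(q)\coloneqq\sum_{T\in\SYT(\theta)}q^{\maj(T)}$.
By~\cite[Prop.~7.19.11]{EC2},
\begin{equation}\label{eq:principal}
  f^\theta(q)=(1-q)(1-q^2)\dotsm(1-q^n)\,\mathrm{s}_\theta(1,q,q^2,\dotsc).
\end{equation}
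The \defin{skew character} $\chi^\theta$ is given by the power sum expansion
$\mathrm{s}_\theta=\sum_{\nu\vdash n}\chi^\theta(\nu)\,\mathrm{p}_\nu/z_\nu$ of
the skew Schur function. For $d\mid n$ we abbreviate
$\chi_d(\theta)\coloneqq\chi^\theta((d^{n/d}))$.

The next result goes back to T.~Springer~\cite{Springer}, see
also~\cite{Desarmenien,SSW}. The proof is the computation
in~\cite[Sec.~4]{APRU}.

\begin{proposition}\label{prop:springer}
  If $\omega$ is a primitive $d^\thsup$ root of unity and $d\mid n$, then
  $f^\theta(\omega)=\chi_d(\theta)$.
\end{proposition}

\begin{proof}
  Let $r=n/d$. By~\eqref{eq:principal},
  \[
    f^\theta(q)=\sum_{\nu\vdash n}\frac{\chi^\theta(\nu)}{z_\nu}\cdot
    \frac{\prod_{j=1}^n(1-q^j)}{\prod_i(1-q^{\nu_i})}.
  \]
  At $q=\omega$ the numerator of the last fraction vanishes to order $r$, and
  the denominator to smaller order unless $\nu=(d^r)$. For $\nu=(d^r)$ the
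  fraction tends to
  \[
    \prod_{j=1}^{d-1}(1-\omega^j)^r\cdot
    \prod_{i=1}^r\lim_{q\to\omega}\frac{1-q^{id}}{1-q^d}=d^r\,r!=z_\nu.
    \qedhere
  \]
\end{proof}

\section{Border-strip tableaux and the quotient}\label{sec:abacus}

We now use the abacus to divide all cycle lengths by a common factor.

A \defin{border-strip} is a non-empty connected skew shape without a $2\times2$
square, and its \defin{height} is its number of rows minus one. A
\defin{border-strip tableau} of shape $\theta$ and type
$\nu=(\nu_1,\dotsc,\nu_\ell)$ is a chain of partitions
$\mu=\kappa^0\subset\dots\subset\kappa^\ell=\lambda$ in which
$\kappa^j/\kappa^{j-1}$ is a border-strip of size $\nu_j$. Its height is the
total height of these strips. With $\BST(\theta,\nu)$ denoting the set of such
tableaux, the Murnaghan--Nakayama rule~\cite[Cor.~7.17.5]{EC2} reads
\begin{equation}\label{eq:MN}
  \chi^\theta(\nu)=\sum_{B\in\BST(\theta,\nu)}(-1)^{\height(B)}.
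\end{equation}
For $d\mid n$ we write $\BST(\theta,d)\coloneqq\BST(\theta,(d^{n/d}))$ and
$b_d(\theta)\coloneqq|\BST(\theta,d)|$. Thus $b_1(\theta)=|\SYT(\theta)|$.

A set $X=\{x_1>\dots>x_L\}$ of nonnegative integers, called \defin{beads},
encodes the partition with parts $x_i-(L-i)$. Among partitions with at most $L$
parts, adding a border-strip of size $t$ is the same as moving a bead from a
position $x$ to a vacant position $x+t$. The height of the strip is the number
of beads strictly between $x$ and $x+t$, see G.~James \&
A.~Kerber~\cite[Sec.~2.7]{JK}.

\begin{definition}
  Let $k\mid n$. For $0\le i<k$, the $i^\thsup$ \defin{runner} of a set of beads
  $X$ is $\{j: i+kj\in X\}$. Encode $\mu$ and $\lambda$ by sets $X_\mu$ and
  $X_\lambda$ of the same size~$L$. We call $\theta$ \defin{$k$-divisible} if,
  for each $i$, the $i^\thsup$ runners of $X_\mu$ and $X_\lambda$ have the same
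  size and encode partitions $\mu^{(i)}\subseteq\lambda^{(i)}$.

  In this case the \defin{$k$-quotient} $Q_k(\theta)$ is the single skew shape
  obtained by placing the shapes $\lambda^{(i)}/\mu^{(i)}$ from south-west to
  north-east, so that no two share a row or a column. Comparing sums of bead
  positions shows that it has $n/k$ boxes.
\end{definition}

The following is H.~Farahat's formula~\cite{Farahat}. Our proof is essentially
that of A.~Evseev, R.~Paget \& M.~Wildon~\cite[Prop.~3.6]{EPW}.

\begin{proposition}\label{prop:quotient}
  Let $k\mid n$. If $\theta$ is not $k$-divisible, then
  $b_{kd}(\theta)=\chi_{kd}(\theta)=0$ for all $d\mid\frac nk$. Otherwise there
  is a sign $\varepsilon_k$ such that, for all $d\mid\frac nk$,
  \begin{equation}\label{eq:quotient}
    b_{kd}(\theta)=b_d(Q_k(\theta))\qquad\text{and}\qquad
    \chi_{kd}(\theta)=\varepsilon_k\,\chi_d(Q_k(\theta)).
  \end{equation}
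  Moreover, in this case $b_k(\theta)>0$, and $(-1)^{\height(B)}=\varepsilon_k$
  for every $B\in\BST(\theta,k)$, so that
  $\chi_k(\theta)=\varepsilon_k b_k(\theta)$.
\end{proposition}

\begin{proof}
  A tableau $B\in\BST(\theta,kd)$ is a sequence of bead moves of length $kd$
  leading from $X_\mu$ to $X_\lambda$. Such a move is the same as a move of
  length $d$ on one runner, that is, the addition of a border-strip of size $d$
  to the partition encoded by that runner. Hence $B$ can exist only if $\theta$
  is $k$-divisible. In that case we obtain a bijection $B\mapsto\bar B$ onto
  $\BST(Q_k(\theta),d)$, because a border-strip in $Q_k(\theta)$ is connected
  and so lies in a single $\lambda^{(i)}/\mu^{(i)}$.

  Let $\inv(X)$ be the number of pairs $x<y$ in $X$ with
  $(x\bmod k)>(y\bmod k)$. Each bead jumped over in a move contributes $1$ to
  $\height(B)$. If it is on the runner of the moving bead, it also contributes
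  $1$ to $\height(\bar B)$ and does not affect $\inv$. If it is on another
  runner, it contributes nothing to $\height(\bar B)$ and changes $\inv$ by
  $\pm1$. Therefore
  \[
    (-1)^{\height(B)}=\varepsilon_k(-1)^{\height(\bar B)},
    \qquad\text{where }
    \varepsilon_k\coloneqq(-1)^{\inv(X_\lambda)-\inv(X_\mu)},
  \]
  and \eqref{eq:quotient} follows from~\eqref{eq:MN}. For $d=1$ the tableaux
  $\bar B$ are the standard Young tableaux of shape $Q_k(\theta)$. There is at
  least one, and all have height $0$.
\end{proof}

\section{Cyclic sieving for tuples of skew tableaux}\label{sec:main}

We can now prove the main theorem. For $s=n$, the equivalence below is the
theorem of~\cite{APRU} described in the introduction. We omit the trivial case
$m=0$.

\begin{theorem}\label{thm:main}
  Let $\theta$ be a skew shape with $n$ boxes, let $s\mid n$ and let $m\ge1$.
  The following are equivalent.
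  \begin{enumerate}[\upshape(a)]
  \item There is an action of $C_s$ for which
    $\bigl(\SYT(\theta)^m,C_s,f^\theta(q)^m\bigr)$ exhibits the cyclic sieving
    phenomenon.
  \item $f^\theta(\omega)^m$ is a nonnegative integer whenever $\omega^s=1$.
  \item Either $m$ is even, or for each $k\mid s$ all tableaux in
    $\BST(\theta,k)$ have even height.
  \end{enumerate}
  For any such action and any $k\mid s$, the number of orbits of size $s/k$ is
  \begin{equation}\label{eq:orbitCount}
    \#\Bigl\{(T_1,\dotsc,T_m)\in\SYT(Q_k(\theta))^m :
    \sum_{i=1}^m\maj(T_i)\equiv1\pmod{s/k}\Bigr\}
  \end{equation}
  if $\theta$ is $k$-divisible, and $0$ otherwise.
\end{theorem}

\begin{proof}
  Clearly (a) implies (b). If $B\in\BST(\theta,k)$ and $\omega$ has order $k$,
  then $f^\theta(\omega)=(-1)^{\height(B)}b_k(\theta)\neq0$ by
  Propositions~\ref{prop:springer} and~\ref{prop:quotient}. Thus (b)
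  implies~(c).

  Assume (c). By Proposition~\ref{prop:springer} we can apply
  Lemma~\ref{lem:orbits}(i) to $g=(f^\theta)^m$, with $g_d=\chi_d(\theta)^m$. It
  remains to compute $a_k$ for $k\mid s$. If $\theta$ is not $k$-divisible, all
  $g_{kd}$ vanish and $a_k=0$. Otherwise put $Q=Q_k(\theta)$ and $N=s/k$. We
  have $\varepsilon_k^m=1$ by~(c), so \eqref{eq:quotient} gives
  \[
    a_k=\frac1N\sum_{d\mid N}\mob(d)\,\chi_{kd}(\theta)^m
       =\frac1N\sum_{d\mid N}\mob(d)\,\chi_d(Q)^m.
  \]
  Since $N$ divides the size $n/k$ of $Q$, Proposition~\ref{prop:springer} shows
  that $\chi_d(Q)^m$ is the value of $(f^Q)^m$ at the primitive $d^\thsup$ roots
  of unity. By Lemma~\ref{lem:orbits}(ii), applied to $(f^Q)^m$ and $N$, the
  right hand side is the cardinality~\eqref{eq:orbitCount}. In particular it is
  a nonnegative integer, and (a) follows.
\end{proof}

\begin{corollary}\label{cor:stretched}
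  If all row lengths of $\theta$ are divisible by $s$, then
  $\bigl(\SYT(\theta),C_s,f^\theta(q)\bigr)$ exhibits the cyclic sieving
  phenomenon for some action of $C_s$.
\end{corollary}

\begin{proof}
  For $k\mid s$, cut the rows into pieces of length $k$ and add these row by row
  from the top. This is a tableau of height $0$ in $\BST(\theta,k)$. Hence
  $\varepsilon_k=1$, and (c) holds.
\end{proof}

\begin{example}
  Let $\theta=(3,3)$, $s=6$ and $m=2$. The quotients for $k=1,2,3$ have
  fake-degree polynomials $q^3+q^5+q^6+q^7+q^9$, $1+q+q^2$ and $1+q$, and
  $\theta$ is not $6$-divisible. By~\eqref{eq:orbitCount} there are two orbits
  of size $6$, three of size $3$ and two of size $2$. These account for all $25$
  pairs of tableaux.
\end{example}

\begin{remark}
  In~\cite{APRU}, the condition for odd $m$ is worded as the existence of a
  tiling of even height by border-strips of size $k$, for each $k\mid n$. This
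  has to be read as a condition only on those $k$ for which some tiling exists.
  Indeed, $(2,2)$ has no tiling with $k=4$, but $f^{(2,2)}(q)=q^2+q^4$
  satisfies~(a) for $s=4$ and $m=1$.

  Read in this way the condition agrees with (c), by
  Proposition~\ref{prop:quotient}, because every tiling comes from a
  border-strip tableau. To see this, consider the tiles whose south-west end has
  no box of $\theta$ below it, such as the tile containing the first box of the
  last row. Among these let $S$ be one whose south-west end is furthest east.
  The south-east boundary of $S$ starts along the boundary of $\lambda$. If the
  two ever parted, the former would go north and the latter east, and the box
  between them would be the south-west end of such a tile further east. So
  $\lambda\setminus S$ is a partition, and we conclude by induction.
\end{remark}

\begin{remark}
  The results of~\cite[Sec.~9]{APRU} on permutations and alternating tableaux
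  use the estimates of that paper only through the case $m=2$, $s=n$ of
  Theorem~\ref{thm:main}. Thus they no longer depend on these estimates either.
\end{remark}

\section{An elementary bound on the number of border-strip tableaux}
\label{sec:bound}

In this supplementary section we reprove the inequality
of~\cite[Sec.~7]{APRU}.

\begin{theorem}\label{thm:bound}
  Let $\theta$ be a skew shape with $n$ boxes and let $k\mid n$. If
  $b_k(\theta)\ge2$, or if $n/k$ is prime, then
  \[
    b_k(\theta)\ge\sum_{d\mid\frac nk,\ d>1}b_{kd}(\theta).
  \]
\end{theorem}

We follow~\cite{APRU} in reducing to straight shapes and $k=1$. Since we treat
the quotient as one skew shape, the reduction needs no multinomial estimates.
For straight shapes we replace the bound of S.~Fomin \& N.~Lulov by an induction
that removes one strip at a time. Note that $b_d(\theta)=|\chi_d(\theta)|$ by
Proposition~\ref{prop:quotient}, and that $b_d$ is invariant under conjugation.

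\subsection{Straight shapes}

Call $\lambda\vdash n$ \defin{thick} if $\lambda_1\le n-2$ and
$\lambda'_1\le n-2$. For any set $\mathcal S$ of partitions of equal size
contained in $\lambda$, extending tableaux gives
\begin{equation}\label{eq:extend}
  b_1(\lambda)\ge\sum_{\nu\in\mathcal S}b_1(\nu).
\end{equation}
The first lemma is well known, see R.~Rasala~\cite{Rasala}. A similar induction
appears in~\cite{APRU}.

\begin{lemma}\label{lem:degree}
  A thick partition $\lambda\vdash n$ satisfies
  $b_1(\lambda)\ge u(n)\coloneqq n(n-3)/2$, except that $b_1=5$ for $(3^2)$ and
  $(2^3)$, and $b_1=14$ for $(4^2)$ and $(2^4)$.
\end{lemma}

\begin{proof}
  The shapes $(n-2,2)$ and $(n-2,1^2)$ have $u(n)$ and $u(n)+1$ tableaux. We may
  therefore assume that $\lambda_1,\lambda'_1\le n-3$, which forces $n\ge6$, and
  use induction and~\eqref{eq:extend}.

  If $\lambda$ is not a rectangle, it contains two thick partitions of $n-1$,
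  and they cannot both be exceptions. If one is, then $b_1(\lambda)\ge5+9=u(7)$
  for $n=7$ and $b_1(\lambda)\ge14+20>u(9)$ for $n=9$. Otherwise
  $b_1(\lambda)\ge2u(n-1)\ge u(n)$.

  The rectangles with $6\le n\le11$ are $(3^2)$, $(4^2)$, $(3^3)$, $(5^2)$ and
  their conjugates, with $5$, $14$, $42$ and $42$ tableaux. From a larger
  rectangle we remove a horizontal or a vertical domino. Both results are thick,
  so $b_1(\lambda)\ge2u(n-2)\ge u(n)$.
\end{proof}

\begin{lemma}\label{lem:ratio}
  Put $c_2=\frac37$, $c_3=c_4=\frac17$ and $c_d=\frac2{d(2d-3)}$ for $d\ge5$.
  If $\lambda$ is a thick partition of $n=rd\ge8$ with $r,d\ge2$, then
  $b_d(\lambda)\le c_d\,b_1(\lambda)$.
\end{lemma}

\begin{proof}
  We fix $d$ and use induction on $n$. We may assume that $\lambda$ is
  $d$-divisible. Then $b_d(\lambda)$ counts the standard Young tableaux of
  $Q=Q_d(\lambda)$. Taking $L=n$ beads, $Q$ is built from a $d$-tuple of
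  partitions of total size $r$, and this tuple determines $\lambda$. There are
  three base cases.

  \textbf{Case $d\ge4$, $n=2d$.} Here $b_d\le2$, whereas $b_1\ge14$ for $d=4$ and
  $b_1\ge d(2d-3)$ for $d\ge5$.

  \textbf{Case $d=3$, $n=9$.} If $Q$ consists of three isolated boxes, then
  $\lambda=(3^3)$ and $b_3/b_1=6/42$. Otherwise $b_3/b_1\le3/27$.

  \textbf{Case $d=2$, $n=8$.} A pair of partitions of total size $4$ has at most
  $8$ standard fillings. So $b_2/b_1\le8/20$, except for $(4^2)$ and $(2^4)$,
  where $b_2/b_1=6/14$.

  \textbf{Induction step.} Now $n-d\ge\max(8,2d)$. Let $\mathcal S$ be the set
  of partitions obtained by removing a border-strip of size $d$ from $\lambda$,
  so that $b_d(\lambda)=\sum_{\nu\in\mathcal S}b_d(\nu)$. If all
  $\nu\in\mathcal S$ are thick, we are done by induction and~\eqref{eq:extend}.

  Otherwise, after conjugating if necessary, $\lambda_1\ge n-d-1>(r-2)d$. The
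  largest bead of $X_\lambda$ exceeds every bead of $X_\emptyset$ by at least
  $\lambda_1$, so $Q$ has a row containing at least $r-1$ of its $r$ boxes. Hence
  $b_d(\lambda)\le r$. Since $n\ge\max(10,2d)$, Lemma~\ref{lem:degree} gives
  \[
    \frac{b_d(\lambda)}{b_1(\lambda)}\le\frac r{u(n)}=\frac2{d(n-3)}\le c_d.
    \qedhere
  \]
\end{proof}

\begin{proposition}\label{prop:straight}
  If $\lambda\vdash n$ is neither $(n)$ nor $(1^n)$, then
  $b_1(\lambda)\ge\sum_{d\mid n,\,d>1}b_d(\lambda)$.
\end{proposition}

\begin{proof}
  For $(n-1,1)$ and its conjugate, $b_1=n-1$ and $b_d=1$ for $d>1$. So let
  $\lambda$ be thick, and suppose first that $n\ge8$. For $d\ge5$ we have
  $c_d\le\frac2{2d-3}-\frac2{2d-1}$, so Lemma~\ref{lem:ratio} yields
  \[
    \sum_{d\mid n,\ 1<d<n}\frac{b_d(\lambda)}{b_1(\lambda)}
    \le\sum_{d=2}^{\lfloor n/2\rfloor}c_d
    \le\frac37+\frac17+\frac17+\Bigl(\frac27-\frac2{n-1}\Bigr)=1-\frac2{n-1}.
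  \]
  The remaining term $b_n/b_1\le1/b_1$ is at most $\frac2{n-1}$ by
  Lemma~\ref{lem:degree}.

  For prime $n$ the claim is just $b_n\le1\le b_1$. This leaves $n=4$ and $n=6$.
  The shape $(2^2)$ has $(b_1,b_2,b_4)=(2,2,0)$. Up to conjugation, the thick
  partitions of $6$ are as follows.
  \[
    \begin{array}{ccccc}
      \toprule
      \lambda & (4,2) & (4,1^2) & (3^2) & (3,2,1)\\
      \midrule
      b_1 & 9 & 10 & 5 & 16\\
      (b_2,b_3,b_6) & (3,0,0) & (2,1,1) & (3,2,0) & (0,2,0)\\
      \bottomrule
    \end{array}
  \]
  The inequality holds in each case.
\end{proof}

\subsection{Skew shapes}

It remains to decompose a skew character into irreducible ones, taking care of
the trivial and the sign character.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
  If $\theta$ is not $k$-divisible, both sides vanish. Otherwise,
  by~\eqref{eq:quotient}, we may replace $\theta$ with $Q_k(\theta)$ and assume
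  that $k=1$. For prime $n$ we again have $b_n\le1\le b_1$, so let
  $b_1(\theta)\ge2$.

  By Proposition~\ref{prop:straight} and the triangle inequality, it suffices to
  find a sum $\psi$ of irreducible characters other than $\chi^{(n)}$ and
  $\chi^{(1^n)}$ which has degree at most $b_1(\theta)$ and agrees with
  $\chi^\theta$ on permutations without fixed points. By Pieri's rule, the
  character $\chi^\theta$ contains $\chi^{(n)}$ once if $\theta$ is a horizontal
  strip, and otherwise not at all. The same holds for $\chi^{(1^n)}$ and vertical
  strips.

  If $\theta$ is neither kind of strip, take $\psi=\chi^\theta$. If it is both,
  then $\chi^\theta$ is the regular character and we take $\psi=0$. Otherwise,
  after conjugating if necessary, $\theta$ is a horizontal strip but not a
  vertical one. It has at least two rows because $b_1(\theta)\ge2$, so
  $\chi^\theta$ contains $\chi^{(n-1,1)}$ by Young's rule. Since
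  $\chi^{(n)}+\chi^{(n-1,1)}$ counts fixed points, we can take
  $\psi=\chi^\theta-\chi^{(n)}-\chi^{(n-1,1)}$.
\end{proof}

\end{document}
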